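\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}

\title[$p$-local homology of spaces of embeddings]{On the $p$-local homology of high dimensional analogues of spaces of long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\balls}{\mathtt{B}}
\newcommand{\chains}{\mathtt{C}}
\newcommand{\rchains}{\widetilde{\mathtt{C}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ebarmn}{\overline{\operatorname{Emb}}_{\mathrm c}(\R^m,\R^n)}
\newcommand{\Epi}{\Omega}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\hRmod}{\operatorname{hRmod}}
\newcommand{\hInfBim}{\operatorname{hInfBim}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\TT}{\mathbf{T}}
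\newcommand{\LL}{\mathbf{L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Arone and Turchin gave an algebraic model for the rational homology of the space of long embeddings of $\R^m$ in $\R^n$ modulo immersions, for $n>2m+1$. The model has a natural integral form. Our first result is that it computes the $p$-local homology in a range of degrees that is linear in $p$ and quadratic in $n$. Our second result is that it does not do so in all degrees, however large $n$ is. This holds at every prime when $m\ge 7$, and at every prime $p\ge5$ when $m\ge5$. For a fixed prime, $m\ge 8$ and $n\ge 3m$, the first discrepancy occurs in a degree of order $n^2/m$. The differentials responsible for it are detected by the Steinberg representation.
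\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Fix a linear inclusion $\R^m\subset\R^n$, with $m\ge1$. An embedding or an immersion of $\R^m$ in $\R^n$ is called \emph{long} if it differs from this inclusion only on a bounded set. We write $\Ebarmn$ for the homotopy fiber of the map from the space of long embeddings to the space of long immersions. This paper is about the torsion in its homology.

The rational homology was determined by Arone and Turchin. Let $\Epi$ be the category of finite sets and surjections, and call a contravariant functor from $\Epi$ to chain complexes a right $\Epi$-module. One example is $\rchains(S^{m-})$, which sends $k$ to the reduced chains on $S^{mk}$. Another is the cross-effect $\hat\HH(\balls_n)$ of the homology of the little $n$-disks operad. The main theorem of~\cite{AT} is that for $n>2m+1$
\begin{equation}\label{eq: AT}
\chains(\Ebarmn;\Q)\simeq \underset{\Epi}{\hRmod}\left(\widetilde\HH(S^{m-}),\hat\HH(\balls_n;\Q)\right),
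\end{equation}
where $\hRmod$ is the derived mapping complex. Rational coefficients enter its proof twice. The first time is through the formality of the little disks operad. The second time is in the last step, where $\rchains(S^{m-})$ is replaced by its homology. That step can be omitted, so the natural integral form of the right hand side is
\[
\calD^{m,n}=\underset{\Epi}{\hRmod}\left(\rchains(S^{m-}),\hat\HH(\balls_n;\Z)\right).
\]
With any coefficients, the homology of $\calD^{m,n}$ is the initial term of a spectral sequence converging to the homology of $\Ebarmn$. For $m=1$ this is Sinha's spectral sequence~\cite{Sinha}, a counterpart of the one that Vassiliev conjectured to collapse over $\Z$~\cite{Vassiliev}. The best that one could hope for is that $\calD^{m,n}$ computes the integral homology, at least in high codimension. We measure how far this is true by the following number.

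\begin{definition}
Let $n>2m+1$ and let $p$ be a prime. Then $\nu_p(m,n)\le\infty$ is the smallest $i$ for which $\HH_i(\Ebarmn;\Z_{(p)})$ and $\HH_i(\calD^{m,n};\Z_{(p)})$ are not isomorphic.
\end{definition}

Our first result extends~\eqref{eq: AT} to $p$-local coefficients in a range (Theorem~\ref{theorem: range} and Proposition~\ref{prop: sharp}).

\begin{theorem}\label{theorem: first main}
Suppose that $d=n-2m-1$ is positive. For every prime $p$,
\[
\nu_p(m,n)\ \ge\ d\left(p+\left\lfloor\frac{(p-1)d+m}{2m-1}\right\rfloor\right).
\]
For $p=2$, equality holds for infinitely many pairs $(m,n)$.
\end{theorem}

The bound tends to infinity with $p$, so the theorem contains~\eqref{eq: AT}. Our second and main result says that some bound is necessary, in every codimension (Theorem~\ref{theorem: main theorem}).

\begin{theorem}\label{theorem: second main}
Let $n>2m+1$. Suppose that $(m-1)(p-1)\ge 3p$, or that $n-m$ is even and $(m-1)(p-1)\ge 2p+2$. Then for infinitely many $i$
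\[
\dim\HH_i(\Ebarmn;\F_p)<\dim\HH_i(\calD^{m,n};\F_p).
\]
In particular $\nu_p(m,n)$ is finite.
\end{theorem}

The hypothesis holds for all primes if $m\ge7$. It holds for all $p\ge5$ if $m\ge5$, and also if $m=4$ and $n$ is even. So the integral form of~\eqref{eq: AT} is false for every $m\ge5$ and every $n>2m+1$. For $m\ge 7$ it stays false unless every prime is inverted. The proof also locates the failure.

\begin{corollary}\label{cor: order}
If $m\ge8$ and $n>2m+1$, then for every prime $p$
\[
\frac{(p-1)(n-2m-1)^2}{2m-1}<\nu_p(m,n)<\frac{2p^2n^2}{m-7}.
\]
\end{corollary}

Thus for $m\ge8$ and $n\ge3m$ the range in Theorem~\ref{theorem: first main} is optimal up to a factor that depends only on $p$.

Let us indicate where the differentials come from. The chains on $\balls_n(p)$ are not formal as a complex of $\F_p\Sigma_p$-modules \cite[Remark 6.9]{CH}. This does not settle the question, for two reasons. First, $\Sigma_k$ enters the $k$-th layer of the Taylor tower only through the finite dimensional space of unordered configurations of $k$ points in $\R^m$. For fixed $k$ the obstruction therefore disappears when $n$ is large. Second, an obstruction in one layer may be cancelled by the other layers. We deal with the first point by taking $k$ to be a high power of $p$ and restricting to the translation group of $\F_p^a$, where $k=p^a$. We deal with the second by showing that, in the relevant part of the tower, multiples of an Euler class lift from a layer to the limit.

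\begin{remark}\label{rem: earlier}
Rationally, the spectral sequence for $m=1$ collapses by~\cite{LTV}, and the homotopy type of $\Ebarmn$ is known for all $n-m\ge3$ by~\cite{FTW}. Torsion in low degree homotopy groups of spaces of long embeddings is studied in~\cite{ME}.

The closest earlier work on torsion in homology is by Boavida de Brito and Horel~\cite{BH1,BH2}. They constructed Galois symmetries of the little disks operads and used them to prove that most differentials in Sinha's spectral sequence vanish at $p$. The inequality in Theorem~\ref{theorem: first main} comes from the same symmetries and a count of degrees, and for $m=1$ it is essentially contained in~\cite[Theorem D]{BH2}. In the other direction, non-zero differentials are known for $m=1$ and $n=2$ (see~\cite{Moriya}). Marino and Salvatore~\cite{MS} found one for $m=1$, $n=3$, $p=2$ with the help of a computer. These cases lie outside the range of~\eqref{eq: AT}. We know of no earlier example in arbitrarily high codimension.

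The class that detects our differential is modelled on the Steinberg summands of Mitchell and Priddy~\cite{MP}, as they appear in the Goodwillie tower of a sphere~\cite{AM,AD}. The estimate that keeps it non-zero on a configuration space is a version with coefficients of an estimate of Blagojevi\'c, L\"uck and Ziegler~\cite{BLZ}.
\end{remark}

\begin{remark}
Our method does not reach small $m$. We do not decide whether the integral statement holds for $m\le3$, or for $m=4$ and odd $n\ge13$. In particular, we do not settle Vassiliev's conjecture for long knots in $\R^n$, $n\ge4$.
\end{remark}

\subsubsection*{A section by section outline of the paper}
Section~\ref{section: towers} collects the facts from manifold calculus that we use. In Section~\ref{section: weight} we filter the chains on $\balls_n$ by weight, and split the filtration modulo $p-1$. Theorem~\ref{theorem: first main} follows in Section~\ref{section: range}. The rest of the paper is devoted to Theorem~\ref{theorem: second main}. Section~\ref{section: lifting} contains the lemma that lifts classes from a layer. In Section~\ref{section: localization} we compute a $k$-invariant after localizing at the translation group, and in Section~\ref{section: Steinberg} we construct a class of low degree that survives the localization. These pieces are assembled in Section~\ref{section: differential}.

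\section{Bimodules and Taylor towers}\label{section: towers}
Throughout, the ground ring $R$ is $\Z$, the ring $\Z_p$ of $p$-adic integers, or $\F_p$. Chain complexes may be unbounded, $A[1]$ is the suspension of $A$, and $\chains(X)$ denotes singular chains with coefficients in $R$. We write $\Conf(k,\R^m)$ for the ordered configuration space and $\Conf(k,\R^m)^+$ for its one-point compactification.

By a \emph{bimodule} we mean an infinitesimal bimodule over $\balls_m$ with values in chain complexes. By \cite[Sections 3 and 4]{AT}, this is an enriched contravariant functor on a certain topological category. Its objects are disjoint unions of finitely many $m$-balls and the complement of a ball, and its morphisms are standard embeddings. We work in the derived category of such functors. It has Postnikov sections, as in \cite[Section 1]{AT}. Bimodules whose homology lies in one given degree, and morphisms between them, are determined by their homology.

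\begin{definition}
Let $G$ be a bimodule. We set
\[
\TT_kG=\underset{\balls_m}{\hInfBim}{}_{\le k}(\balls_m,G),\qquad \TT G=\operatorname{holim}_k\TT_kG,
\]
where $\hInfBim_{\le k}$ is the derived mapping complex of $k$-truncated bimodules. The \emph{layer} $\LL_kG$ is the homotopy fiber of $\TT_kG\to\TT_{k-1}G$. The \emph{cross-effect} $\hat G(k)$ is the total homotopy fiber of the cube $S\mapsto G(S)$, where $S\subset\{1,\ldots,k\}$ and the maps forget balls. It is a complex with an action of $\Sigma_k$.
\end{definition}

All these functors of $G$ are exact. By Pirashvili's theorem~\cite{Pirashvili}, the cross-effect identifies infinitesimal bimodules over the commutative operad $\Com$ with right $\Epi$-modules (see \cite[Sections 3 and 7]{AT}). Restricting along $\balls_m\to\Com$, we regard every right $\Epi$-module as a bimodule. The cross-effect of this bimodule is the original $\Epi$-module.

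We will use the following known results.

\begin{proposition}\label{prop: known}
\begin{enumerate}
\item If $n>2m+1$, then $\chains(\Ebarmn)\simeq\TT(\chains(\balls_n))$.
\item If $G$ is restricted from $\Com$, then $\TT G\simeq\hRmod_\Epi(\rchains(S^{m-}),\hat G)$.
\item For every bimodule $G$ there is an equivalence, natural in $G$,
\[
\LL_kG\simeq\hom\left(\rchains(\Conf(k,\R^m)^+),\hat G(k)\right)^{h\Sigma_k}.
\]
\end{enumerate}
\end{proposition}

Part (1) combines \cite[Section 5]{AT} with the convergence theorem of~\cite{WeissHomol}. Part (2) is proved in \cite[Section 7]{AT} by computing a Kan extension of spaces, so it holds for any $R$. Part (3) is Weiss's description of the layers \cite[Sections 9 and 10]{WeissEmb}; see also the cell structures in~\cite{Turchin}. It presents $\LL_kG$ as the compactly supported sections of the family of cross-effects over $\Conf(k,\R^m)/\Sigma_k$. For a bimodule this family is the one associated with the $\Sigma_k$-complex $\hat G(k)$, because the standard self-embeddings of a ball, or of its complement, form a contractible space.

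\section{The filtration by weight}\label{section: weight}
From now on $n\ge m+2$ and $d=n-2m-1$. The homology of $\balls_n(k)\simeq\Conf(k,\R^n)$ is free, and it lies in degrees $(n-1)t$~\cite{Cohen}. We call $t$ the \emph{weight}. The part of weight $t$ is a direct sum indexed by the partitions of $\{1,\ldots,k\}$ into $k-t$ blocks, and $\Sigma_k$ permutes the summands accordingly. The cross-effect consists of the summands whose partitions have no singleton blocks \cite[Section 11]{AT}.

\begin{definition}
Let $H_t$ be the bimodule $\HH_{(n-1)t}(\balls_n)$, placed in degree $(n-1)t$. Let $P_t$ be the Postnikov section of $\chains(\balls_n)$ with homology in weights $\le t$. Put $D_t=\TT H_t$.
\end{definition}

There are triangles $H_t\to P_t\to P_{t-1}$. The action of $\balls_m$ on $H_t$ factors through $\HH_0(\balls_n)$, so $H_t$ is restricted from $\Com$. Apart from the case $k=t=0$, we have
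\begin{equation}\label{eq: support}
\hat H_t(k)=0\quad\text{unless}\quad t+1\le k\le 2t.
\end{equation}
The spectral sequence mentioned in the introduction is that of the tower $\{\TT P_t\}$.

\begin{lemma}\label{lemma: degrees}
We have $D_0\simeq R$. For $t\ge1$, the complex $D_t$ is equivalent to a complex of finitely generated free modules lying in degrees $i$ with $dt\le i\le(n-2)t-m$, and it commutes with change of ring. If $d\ge1$, then $\calD^{m,n}\otimes R\simeq\bigoplus_tD_t$, and the fiber of $\chains(\Ebarmn)\to\TT P_T$ has no homology below degree $d(T+1)$.
\end{lemma}
\begin{proof}
The Fox--Neuwirth decomposition builds $\Conf(k,\R^m)^+$ from the basepoint and finitely many free $\Sigma_k$-cells, of dimensions between $m+k-1$ and $mk$~\cite{GS}. By Proposition~\ref{prop: known}(3) and~\eqref{eq: support}, the layer $\LL_kH_t$ is a finite free complex in degrees $i$ with
\[
dt\le(n-1)t-mk\le i\le(n-1)t-m-k+1\le(n-2)t-m.
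\]
Only finitely many layers are non-zero, and each commutes with change of ring. This proves the claims about $D_t$.

Let $d\ge1$. Then $\prod_tD_t\simeq\bigoplus_tD_t$, and Proposition~\ref{prop: known}(2) identifies this with $\calD^{m,n}\otimes R$. Let $F$ be the fiber of $\chains(\balls_n)\to P_T$. The cross-effect $\hat F(k)$ is built from finitely many $\hat H_t(k)$ with $t\ge\max(T+1,k/2)$. Hence $\LL_kF$ has no homology below degree $d\max(T+1,k/2)$. The last claim follows by passing to the limit.
\end{proof}

In particular, $\Ebarmn$ has homology of finite type when $d\ge1$.

Next we recall the theorem of Boavida de Brito and Horel (\cite[Theorem E]{BH1}, and~\cite{BH2}). The pro-$p$ Grothendieck--Teichm\"uller group acts on the $p$-completion of $\balls_n$, considered as an $\infty$-operad. An element with cyclotomic character $\ell$ acts on the homology of weight $t$ by $\ell^t$, and every $\ell\in\Z_p^\times$ occurs. The action is defined by writing $\balls_n$ as a tensor product of $\balls_2$ and $\balls_{n-2}$, and acting trivially on the second factor. It is therefore an action under $\balls_{n-2}$, and hence under $\balls_m$.

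\begin{proposition}\label{prop: splitting}
Let $R$ be $\Z_p$ or $\F_p$. For every $T$ there is an equivalence of bimodules
\[
P_T\simeq\bigoplus_{j\in\Z/(p-1)}G^j,
\]
where the homology of $G^j$ is the sum of the $H_t$ with $t\le T$ and $t\equiv j \pmod{p-1}$.
\end{proposition}
\begin{proof}
There is nothing to prove for $p=2$. Otherwise let $\ell\in\Z_p$ be a primitive $(p-1)$-th root of unity. Completion does not change chains with coefficients in $\Z/p^i$, and $\chains(\balls_n;\Z_p)$ is the homotopy limit of these. So the action gives an endomorphism $\varphi$ of the bimodule $\chains(\balls_n)$, and of its Postnikov sections, that acts on $H_t$ by $\ell^t$.

Put $q_T(x)=\prod_{t\le T}(x-\ell^t)$. We claim that $q_T(\varphi)=0$ on $P_T$. By induction, the endomorphism $q_{T-1}(\varphi)$ of $P_T$ factors through $H_T$. Since $\varphi-\ell^T$ vanishes on $H_T$, the claim follows. The polynomials $x-\ell^j$, for $j\in\Z/(p-1)$, are pairwise comaximal. The Chinese remainder theorem now gives orthogonal idempotents of $P_T$, and these split in the derived category.
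\end{proof}

\section{Applying the splitting}\label{section: range}
In this section we prove Theorem~\ref{theorem: first main}. The point is that the complexes $D_t$ and $D_{t+p-1}$ lie in disjoint ranges of degrees as long as $t$ is not too large.

\begin{theorem}\label{theorem: range}
Suppose that $d\ge1$, and let $t_0=\lfloor((p-1)d+m)/(2m-1)\rfloor$. Then $\nu_p(m,n)\ge d(t_0+p)$.
\end{theorem}
\begin{proof}
Take $R=\Z_p$ and $T=t_0+p-1$. Let $G^j$ be the summands of $P_T$ from Proposition~\ref{prop: splitting}, and let $G^j_t$ be the Postnikov section of $G^j$ in weights $\le t$. We show by induction on $t$ that $\TT G^j_t$ is the direct sum of the corresponding complexes $D_{t'}$.

Let $t\equiv j$ and $0\le t\le t_0$. The next stage is attached by a map
\[
\TT G^j_t\longrightarrow D_{t+p-1}[1].
\]
By the inductive hypothesis and Lemma~\ref{lemma: degrees}, the source is a complex of free modules in degrees at most $\max(0,(n-2)t-m)$. The target lies in degrees greater than $d(t+p-1)$. Since $n-2-d=2m-1$, the inequality $t\le t_0$ is equivalent to $(n-2)t-m\le d(t+p-1)$. So the attaching map is zero.

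It follows that $\TT P_T\simeq\bigoplus_{t\le T}D_t$. By Lemma~\ref{lemma: degrees}, the complexes $\chains(\Ebarmn)$ and $\calD^{m,n}\otimes\Z_p$ have isomorphic homology below degree $d(T+1)$. The integral groups are finitely generated, so the same is true over $\Z_{(p)}$.
\end{proof}

The bound cannot be improved in general.

\begin{proposition}\label{prop: sharp}
Suppose that $1\le d\le m-2$ and that $\binom{n-m}{d+1}$ is odd. Then the inequality of Theorem~\ref{theorem: range} is an equality for $p=2$, that is, $\nu_2(m,n)=2d$. This applies when $n=2m+2$, $m\ge4$ and $m\equiv0,1\pmod 4$.
\end{proposition}
\begin{proof}
Here $t_0=0$, so $\nu_2\ge2d$. Take $R=\F_2$. Then $\TT P_1\simeq\TT_2(\chains(\balls_n))$, and this is the complex of chains on the second Taylor approximation to the suspension spectrum of $\Ebarmn_+$. That approximation is $S^0\vee Z$, where $Z$ is the second layer.

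Let $\sigma$ be the sign representation of $\Sigma_2$. The second cross-effect is the fiber $S^{n\sigma-1}$ of the map of spectra $S(n\sigma)_+\to S^0$. Also $\Conf(2,\R^m)^+=\Sigma^{m+1}S(m\sigma)_+$. Weiss's formula and Atiyah duality give
\[
Z\simeq\Sigma^{-m-1}\left(S(m\sigma)_+\wedge S^{(n-m)\sigma}\right)_{\Sigma_2}=\Sigma^{-m-1}\R P^{n-1}_{n-m}.
\]
The bottom class $x$ of $Z$ has degree $d$, and our hypotheses say that $\operatorname{Sq}^{d+1}x\ne0$. Its image in the cohomology of the space $\Ebarmn$ vanishes by instability. So $\HH_{2d+1}(\Ebarmn)\to\HH_{2d+1}(\TT P_1)$ is not surjective. The long exact sequence then gives $\dim\HH_{2d}(\Ebarmn)<\sum_t\dim\HH_{2d}(D_t)$. By universal coefficients, $\nu_2\le2d$.
\end{proof}

\section{From a layer to the limit of the tower}\label{section: lifting}
A cycle in the layer $\LL_kG$ need not extend to a cycle in $\TT G$. In this section we show that, if $G$ is an $\Epi$-module supported below arity $2k$, one Euler class removes all the obstructions.

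Let $K$ be a set with $k\ge2$ elements. Let $W$ be the reduced real permutation representation of $\Sigma_k$, so $\dim W=k-1$. For a $\Sigma_k$-complex $A$ put $\Sigma^{-W}A=\hom(\rchains(S^W),A)$. The inclusion $S^0\subset S^W$ induces a map
\[
\epsilon\colon\Sigma^{-W}A\longrightarrow A.
\]
Let $A\langle k\rangle$ be the right $\Epi$-module with value $A$ at $K$ and value zero at sets of any other cardinality.

\begin{lemma}\label{lemma: lifting}
Let $G$ be a right $\Epi$-module with $G(j)=0$ for $j\ge2k$. In the derived category of right $\Epi$-modules there is a morphism
\[
u\colon\left(\Sigma^{-W}G(K)\right)\langle k\rangle\longrightarrow G
\]
whose value at $K$ is $\epsilon$.
\end{lemma}
\begin{proof}
Let $\calP$ be the poset of proper subsets of $K$, and let $\calP_0$ consist of the non-empty ones. The realization of $\calP$ is the cone, with apex $\emptyset$, on that of $\calP_0$, which is the unit sphere of $W$. We use the relative simplicial chains $\chains(\calP,\calP_0)$ as our model for $\rchains(S^W)$.

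For a surjection $\alpha\colon J\to K$, let $B_\alpha\subset K$ be the set of points with at least two preimages. Let $\calP_\alpha\subset\calP_0$ consist of the subsets that meet $B_\alpha$. If $\beta\colon J'\to J$ is another surjection, then $\calP_\alpha\subset\calP_{\alpha\beta}$. Therefore
\[
N(J)=\bigoplus_{\alpha\colon J\twoheadrightarrow K}\chains(\calP,\calP_\alpha)
\]
is a right $\Epi$-module. The group $\Sigma_k$ acts on it, and each $N(J)$ is a bounded complex of free $R\Sigma_k$-modules.

Suppose that $k<|J|<2k$. Then every $B_\alpha$ is non-empty and proper. The map $S\mapsto S\cap B_\alpha$ retracts $\calP_\alpha$ onto the poset of non-empty subsets of $B_\alpha$, which has a maximum. Hence $\calP_\alpha$ is contractible and $N(J)$ is acyclic. If $|J|=k$, every $\calP_\alpha$ is empty. If $|J|<k$, then $N(J)=0$.

Put $A=\Sigma^{-W}G(K)$. Define a map of right $\Epi$-modules $v\colon A\otimes_{\Sigma_k}N\to G$ on the summand indexed by $\alpha$ by
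\[
v(f\otimes c)=\alpha^*f(\bar c),
\]
where $\bar c$ is the image of $c$ in $\chains(\calP,\calP_0)$. Let $N'$ be the quotient of $A\otimes_{\Sigma_k}N$ in which the values at sets of cardinality $\ge2k$ are replaced by zero. By our hypothesis, $v$ factors through $N'$. By the previous paragraph, the augmentation $N'(K)=A\otimes\chains(\calP)\to A$ defines a quasi-isomorphism $N'\to A\langle k\rangle$. Let $u$ be its inverse followed by $v$. At $K$ the inverse is given by the inclusion of the apex, so the value of $u$ at $K$ is $\epsilon$.
\end{proof}

\section{Localizing at the translation group}\label{section: localization}
For the rest of the paper $R=\F_p$, $m\ge2$, and $k=p^a$ with $a\ge2$. We write $A^\vee$ for the dual of $A$, and $\sgn$ for the sign representation over $\F_p$.

Let $Q$ be the fiber of $P_{k-1}\to P_{k-p-1}$. Its homology lies in weights $k-p,\ldots,k-1$. By Proposition~\ref{prop: splitting} it has a direct summand $G$ that contains only the two extreme weights. So there is a triangle of bimodules
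\begin{equation}\label{eq: k-invariant}
H_{k-1}\longrightarrow G\longrightarrow H_{k-p}\stackrel{\partial}{\longrightarrow}H_{k-1}[1].
\end{equation}
Our goal is to show that $\TT(\partial)$ is non-zero on homology. Let $M_1$ and $M_2$ be the $\Sigma_k$-modules underlying $\hat H_{k-1}(k)^\vee\otimes\sgn^m$ and $\hat H_{k-p}(k)^\vee\otimes\sgn^m$. The $k$-th cross-effect of $\partial$ is a class in $\operatorname{Ext}^r_{\Sigma_k}(M_1,M_2)$, where
\[
r=(n-1)(p-1)+1.
\]
It induces an operation $\partial^*$ of degree $r$ from cohomology with coefficients in $M_1$ to cohomology with coefficients in $M_2$.

\subsubsection*{The Euler class} Identify the set $K$ with $E=\F_p^a$. Then $E$ is a subgroup of $\Sigma_k$, acting by translations, and its normalizer is $E\rtimes\GL(E)$. The module $\sgn$ is trivial on $E$. Let $V$ be the dual space of $E$. For $p=2$, the ring $\HH^*(E)$ is the symmetric algebra on $V$, placed in degree one. For odd $p$, it is the algebra of polynomial differential forms, where $x\in V$ has degree two and $dx$ has degree one.

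Let $e\in\HH^{k-1}(\Sigma_k;\sgn)$ be the Euler class of $W$. We use the same letter for its restriction to $E$. For $p=2$ this is the product of all non-zero $x\in V$. For odd $p$ it is, up to sign, the product of one element from each pair $\pm x\neq0$. So $e$ is not a zero divisor in $\HH^*(E)$, and it restricts to zero on every proper subgroup of $E$. Moreover $g\cdot e=\sgn(g)e$ for $g\in\GL(E)$.

For a bounded complex $A$ of $\F_pE$-modules, put
\[
\calE(A)=e^{-1}\HH^*(E;A).
\]
The class $e$ annihilates all transfers from proper subgroups. In particular it annihilates $\HH^*(E;A)$ if $A$ is a sum of modules induced from proper subgroups. Induction on cells gives the usual localization theorem: if $Y$ is a finite pointed $E$-complex, then
\begin{equation}\label{eq: localization}
\widetilde\HH_*(Y^E)\otimes e^{-1}\HH^*(E)\cong\calE(\rchains(Y^E))\cong\calE(\rchains(Y)).
\end{equation}

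The $E$-invariant partitions of $K$ are the partitions into cosets of a subgroup. So an invariant partition that is not discrete has no singletons and has at most $k/p$ blocks.

\subsubsection*{A model for the top weights} Order the partitions of $K$ so that finer ones are larger, and let $\hat1$ be the discrete partition. Let $U_\lambda\subset(\R^n)^K$ be the subspace of functions constant on the blocks of $\lambda$. Let $Y$ be the pointed homotopy colimit of the spheres $S^{U_\lambda}$, modulo the homotopy colimit over $\lambda\ne\hat1$. The projection $Y\to\Conf(k,\R^n)^+$ is equivariant, and it is a homotopy equivalence~\cite{ZZ}.

The space $Y$ is assembled from pieces $S^{U_{\lambda_0}}\wedge\Delta^j_+$, one for each chain $\lambda_0<\cdots<\lambda_j=\hat1$. Let $Y_b$ be the quotient obtained by collapsing the pieces in which $\lambda_0$ has more than $b$ blocks. An interval of length $k-b$ in the partition lattice, taken modulo its boundary, is a wedge of $(k-b)$-spheres. So the pieces in which $\lambda_0$ has exactly $b$ blocks contribute homology only in degree $k+(n-1)b$. It follows that $\rchains(Y_b)$ is a Postnikov section of $\rchains(Y)$.

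Poincar\'e duality gives $\chains(\Conf(k,\R^n))^\vee\simeq\rchains(Y)\otimes\sgn^n[-nk]$ in the derived category of $\Sigma_k$-modules. Passing to Postnikov sections, we obtain compatible equivalences
\begin{equation}\label{eq: duality}
Q(k)^\vee\simeq\rchains(Y_p)\otimes\sgn^n[-nk],\qquad H_{k-1}(k)^\vee\simeq\rchains(Y_1)\otimes\sgn^n[-nk].
\end{equation}

We have $Y_1=S^n\wedge T$, where $T$ is the realization of the partition lattice modulo its boundary. Since $\hat H_{k-1}(k)=H_{k-1}(k)$, this gives
\begin{equation}\label{eq: M1}
M_1\cong\widetilde\HH_{k-1}(T)\otimes\chi,\qquad\text{where }\chi=\sgn^{n-m}.
\end{equation}
The fixed point space $T^E$ is the corresponding quotient for the lattice of subgroups of $E$. By the Solomon--Tits theorem it is a wedge of $a$-spheres, and $\St=\widetilde\HH_a(T^E)$ is the Steinberg module of $\GL(E)$.

\begin{lemma}\label{lemma: injective}
The operation $\partial^*\colon\calE(M_1)\to\calE(M_2)$ is injective.
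\end{lemma}
\begin{proof}
By the long exact sequence of~\eqref{eq: k-invariant}, we have to show that $\calE(\hat G(k)^\vee)\to\calE(\hat H_{k-1}(k)^\vee)$ is zero. Since $G$ is a summand of $Q$ containing $H_{k-1}$, it suffices to prove this with $Q$ in place of $G$.

The homology of the cofiber of $\hat Q(k)\to Q(k)$ is a sum indexed by non-discrete partitions that have a singleton. None of these is $E$-invariant. So $\calE(Q(k)^\vee)\cong\calE(\hat Q(k)^\vee)$. By~\eqref{eq: duality} and~\eqref{eq: localization}, it remains to show that $Y_p^E\to Y_1^E$ is zero on reduced homology.

For an invariant partition, $U_\lambda^E=\R^n$. So, up to a shift by $n$, the homology of $Y_b^E$ is computed by the complex whose generators in degree $j$ are the chains of subgroups
\[
C_0>C_1>\cdots>C_j=0\qquad\text{with }[E:C_0]\le b.
\]
For $b=1$ the homology lies in degree $a$. For $b=p$ the generators of degree $a$ are the complete flags. The component of the differential that deletes $C_0=E$ is injective on their span. Hence there are no non-zero cycles of degree $a$ for $b=p$, and the map is zero.
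\end{proof}

The next lemma allows us to pass from the classifying space of $E$ to the configuration space $X=\Conf(k,\R^m)$. For trivial coefficients, compare \cite[Theorem 6.3]{BLZ}.

\begin{lemma}\label{lemma: index}
Let $M$ be an $\F_pE$-module, and let $\psi\in\HH^J(E;M)$ with $J\le(m-1)(k-k/p)$. If $\psi$ is non-zero in $\calE(M)$, then it is non-zero in $\HH^J_E(X;M)$.
\end{lemma}
\begin{proof}
Consider the Serre spectral sequence $\HH^i(E;\HH^q(X)\otimes M)\Rightarrow\HH_E^{i+q}(X;M)$. It is a spectral sequence of $\HH^*(E)$-modules. For $0<q<(m-1)(k-k/p)$, the module $\HH^q(X)$ is a sum indexed by non-discrete partitions with more than $k/p$ blocks. None of these is invariant, so $e$ annihilates the $q$-th row.

Suppose that $\psi$ is hit by a differential from the $q$-th row. Then $q\le J-1$, so that row and all the positive rows below it are annihilated by $e$. Hence $e\psi$ is zero or is hit from a lower row. Repeating the argument gives $e^q\psi=0$, a contradiction.
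\end{proof}

\section{A Steinberg class}\label{section: Steinberg}
To use Lemmas~\ref{lemma: injective} and~\ref{lemma: index}, we need a class in $\HH^*(\Sigma_k;M_1)$ that survives the localization and has low degree. Put
\[
s=\begin{cases}k-1-a&\text{if $n-m$ is odd,}\\ 2k/p-1-a&\text{if $n-m$ is even.}\end{cases}
\]
The two values agree when $p=2$.

Over $\F_p$, the Steinberg module is projective and self-dual~\cite{Humphreys}. Passing to annihilators identifies the buildings of $E$ and $V$, so $\St$ has the following presentation~\cite{LS}. It is generated by symbols $[x_1,\ldots,x_a]$, with $0\neq x_i\in V$. They are antisymmetric, are unchanged when an entry is rescaled, vanish on linearly dependent tuples, and satisfy
\begin{equation}\label{eq: relation}
\sum_{i=0}^a(-1)^i[x_0,\ldots,\widehat{x_i},\ldots,x_a]=0.
\end{equation}

The following lemma is implicit in~\cite{MP}. We give a direct construction.

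\begin{lemma}\label{lemma: occurrence}
There is a non-zero $\GL(E)$-equivariant map $\St\to\HH^s(E)\otimes\chi$.
\end{lemma}
\begin{proof}
Consider the logarithmic forms
\[
\omega(x_1,\ldots,x_j)=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_j}{x_j}.
\]
They vanish on dependent tuples. They satisfy $\sum_i(-1)^i\omega(x_0,\ldots,\widehat{x_i},\ldots,x_j)=0$ whenever $x_0,\ldots,x_j$ are dependent~\cite{OS}. So for $j=a$ they satisfy all the relations of $\St$.

Let $p$ be odd and $n-m$ odd. Send $[x_1,\ldots,x_a]$ to $e\,\omega(x_1,\ldots,x_a)$. For a basis, $x_1\cdots x_a$ divides $e$. So this is a non-zero polynomial form of degree $k-1-a$. The map is equivariant after twisting by $\sgn=\chi$.

Let $p=2$. Divide $\omega$ by the volume form, which is $\GL(E)$-invariant. The same argument shows that sending a basis to $e/(x_1\cdots x_a)$ gives the required map.

Finally let $p$ be odd and $n-m$ even, so that $\chi$ is trivial. For a hyperplane $V'\subset V$, let $q(V')$ be the product of its non-zero elements. For an $(a-1)$-tuple $y$ spanning a hyperplane $V'$, put $\theta(y)=q(V')\omega(y)$. Put $\theta(y)=0$ for dependent tuples. Then $\theta(y)$ is a polynomial form of degree $2(k/p-1)-(a-1)=s$. Send
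\[
[x_1,\ldots,x_a]\longmapsto\sum_{i=1}^a(-1)^i\theta(x_1,\ldots,\widehat{x_i},\ldots,x_a).
\]
This expression is equivariant, antisymmetric and unchanged by rescaling. It satisfies~\eqref{eq: relation} because it is a coboundary. If the $x_i$ span a subspace of codimension at least two, all its terms vanish. If they span a hyperplane, it vanishes by the relation for $\omega$. On a basis it is non-zero, because the forms $dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_a$ are linearly independent over the field of rational functions.
\end{proof}

\begin{proposition}\label{prop: class}
There is a class $\phi\in\HH^{k-1-a+s}(\Sigma_k;M_1)$ whose image in $\calE(M_1)$ is non-zero.
\end{proposition}
\begin{proof}
The inclusion $T^E\subset T$ is equivariant for the normalizer of $E$. The two spaces have reduced homology only in degrees $a$ and $k-1$. By~\eqref{eq: M1}, the inclusion induces a $\GL(E)$-equivariant map
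\[
\iota\colon\St\otimes\chi\otimes\HH^s(E)\longrightarrow\HH^{k-1-a+s}(E;M_1).
\]
Its composite with the map to $\calE(M_1)$ is injective, by~\eqref{eq: localization} and because $e$ is not a zero divisor.

By Lemma~\ref{lemma: occurrence} and self-duality, the source of $\iota$ contains a non-zero invariant $y$. The source is a projective $\GL(E)$-module, so $y=\sum_{g\in\GL(E)}gy_0$ for some $y_0$. Let $\phi$ be the transfer of $\iota(y_0)$ from $E$ to $\Sigma_k$. By the double coset formula, the restriction of $\phi$ to $E$ is $\iota(y)$ plus transfers from proper subgroups. Its image in $\calE(M_1)$ is therefore that of $\iota(y)$, which is not zero.
\end{proof}

\section{The non-trivial differential}\label{section: differential}
Put $c=3$ if $n-m$ is odd, and $c=2+2/p$ if $n-m$ is even. Note that $c\le3$ in both cases.

\begin{proposition}\label{prop: differential}
Suppose that
\begin{equation}\label{eq: room}
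ck-2a-2+(n-1)(p-1)\le(m-1)(k-k/p).
\end{equation}
Then the map $\TT(\partial)\colon D_{k-p}\to D_{k-1}[1]$ is non-zero on homology.
\end{proposition}
\begin{proof}
By~\eqref{eq: support}, Lemma~\ref{lemma: lifting} applies to the $\Epi$-module $\hat H_{k-p}$. It gives a map of bimodules $u\colon A\langle k\rangle\to H_{k-p}$, where $A=\Sigma^{-W}\hat H_{k-p}(k)$. The only non-zero layer of $A\langle k\rangle$ is the $k$-th one. The layers of $H_{k-1}$ below the $k$-th vanish, again by~\eqref{eq: support}. So the composite
\[
\LL_k(A\langle k\rangle)\simeq\TT(A\langle k\rangle)\xrightarrow{\TT(u)}D_{k-p}\xrightarrow{\TT(\partial)}D_{k-1}[1]\longrightarrow\TT_kH_{k-1}[1]\simeq\LL_kH_{k-1}[1]
\]
is $\LL_k(\partial u)$. It suffices to show that this map is non-zero on homology.

By Proposition~\ref{prop: known}(3), it is obtained by applying compactly supported cochains on $X/\Sigma_k$ to the map of coefficients $\hat\partial(k)\circ\epsilon$. The manifold $X/\Sigma_k$ has orientation character $\sgn^m$. The dual of $\epsilon$ is multiplication by the Euler class. So by Poincar\'e duality, the dual of the map on homology is, up to sign and a shift of degrees,
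\[
\HH^j_{\Sigma_k}(X;M_1)\longrightarrow\HH^{j+r+k-1}_{\Sigma_k}(X;M_2\otimes\sgn),\qquad x\longmapsto e\cdot\partial^*x.
\]
We evaluate it on the pullback of the class $\phi$ of Proposition~\ref{prop: class}. The result is the pullback of $\psi=e\cdot\partial^*\phi$, a class of degree
\[
J=(k-1-a+s)+r+(k-1)=ck-2a-2+(n-1)(p-1).
\]
By Proposition~\ref{prop: class} and Lemma~\ref{lemma: injective}, the class $\psi$ is non-zero in $\calE(M_2)$. By~\eqref{eq: room} and Lemma~\ref{lemma: index}, it is non-zero in $\HH^J_E(X;M_2)$. Hence it is non-zero in $\HH^J_{\Sigma_k}(X;M_2\otimes\sgn)$.
\end{proof}

We can now prove Theorem~\ref{theorem: second main}, in a more precise form.

\begin{theorem}\label{theorem: main theorem}
Let $n>2m+1$. If $k=p^a$, with $a\ge2$, satisfies~\eqref{eq: room}, then there is an $i$ with $d(k-1)\le i\le(n-2)(k-1)-m$ such that
\[
\dim\HH_i(\Ebarmn;\F_p)<\dim\HH_i(\calD^{m,n};\F_p),
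\]
and $\nu_p(m,n)\le i$. If $(m-1)(p-1)\ge cp$, then~\eqref{eq: room} holds for all sufficiently large $a$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop: differential}, the map $\HH_{i+1}(D_{k-p})\to\HH_i(D_{k-1})$ is non-zero for some $i$. Lemma~\ref{lemma: degrees} places $i$ in the stated range. The long exact sequence of~\eqref{eq: k-invariant} gives
\[
\dim\HH_i(\TT G)<\dim\HH_i(D_{k-p})+\dim\HH_i(D_{k-1}).
\]
Choose $t_1\ge k-1$ with $d(t_1+1)>i$. The bimodule $P_{t_1}$ has a finite filtration whose quotients are $G$ and the $H_t$ with $t\le t_1$ and $t\ne k-p,k-1$. By Lemma~\ref{lemma: degrees},
\[
\dim\HH_i(\Ebarmn)=\dim\HH_i(\TT P_{t_1})<\sum_t\dim\HH_i(D_t)=\dim\HH_i(\calD^{m,n};\F_p).
\]
By universal coefficients, the $p$-local homology groups differ in degree $i$ or $i-1$.

If $(m-1)(p-1)\ge cp$, then $ck\le(m-1)(k-k/p)$. So~\eqref{eq: room} holds as soon as $2a+2\ge(n-1)(p-1)$.
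\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: order}]
The lower bound follows from Theorem~\ref{theorem: range}. For the upper bound, put $\delta=(m-1)(1-1/p)-3$, so that $\delta\ge(m-7)/2>0$. Let $k=p^a$ be the smallest power of $p$ with $\delta k\ge(n-1)(p-1)$. Since $\delta<(n-1)(p-1)/p$, we have $a\ge2$. Since $c\le3$, the inequality~\eqref{eq: room} holds. By minimality $k<p(n-1)(p-1)/\delta$. Theorem~\ref{theorem: main theorem} now gives $\nu_p(m,n)<nk<p^2n^2/\delta$.
\end{proof}

\begin{remark}
Arone and Turchin also prove the analogue of~\eqref{eq: AT} for each finite stage of the Taylor tower. For the stage $\TT_k$, Lemma~\ref{lemma: lifting} is not needed, because $\LL_kH_{k-p}$ already maps to $\TT_kH_{k-p}$. One can then use $\partial^*\phi$ in place of $e\cdot\partial^*\phi$, which lowers $J$ by $k-1$. So the map $\TT_k(\partial)$ is non-zero on homology for large $a$ whenever $n\ge m+2$ and $(m-1)(p-1)\ge(c-1)p$. In particular, the integral statement for the finite stages fails for all $m\ge4$, and for $m=3$ when $n$ is odd.
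\end{remark}

\end{document}
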